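\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{An energy identity and model theory on noncommutative domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A45; 47A13; Secondary: 47A48; 47A60}
\keywords{Noncommutative domain, Noncommutative variety, Weighted shifts,
Poisson kernel, Characteristic function, Model theory}

\begin{abstract}
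Popescu proved that a completely non-coisometric tuple in a noncommutative
variety $\cV_{f,J}\subset\cD_f$ has a functional model built from its
constrained characteristic function, and that this function determines the
tuple up to unitary equivalence. We give a short, self-contained proof, valid
for every positive regular $f$ and every $w^*$-closed two-sided ideal $J$.
One identity between norms of finite sums shows at once that the Poisson kernel
$K$ and the characteristic function $\Theta$ are bounded and that
$KK^*+\Theta\Theta^*=I$. The model and the unitary invariance are then two
instances of the polar decomposition.
\end{abstract}

\maketitle

\section*{Introduction}

Sz.-Nagy and Foia\c s \cite{SzF} recover a completely non-unitary contraction
from an analytic function on the disc, its characteristic function. Popescu
found a counterpart for completely non-coisometric (c.n.c.) row contractions
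\cite{Po-charact}, and later for row contractions subject to constraints
\cite{Po-var}, \cite{Po-var2}. Commuting tuples were treated in \cite{BES1},
\cite{BES2}, and \cite{BS}. In the memoir \cite{Po-domains}, Popescu carried the
theory over to the domains
$$
\cD_f(\cH):=\Big\{(T_1,\ldots,T_n)\in B(\cH)^n:\
\sum_{|\beta|\geq 1}a_\beta T_\beta T_\beta^*\leq I\Big\}
$$
and to the varieties $\cV_{f,J}$ cut out of them by ideals $J$ of the Hardy
algebra $F_n^\infty(\cD_f)$.

That memoir has many results. We take as its main theorem the one in which its
model theory culminates \cite[Section 3.4]{Po-domains}. For a c.n.c. tuple
$T\in\cV_{f,J}(\cH)$, with constrained Poisson kernel $K_J$ and constrained
characteristic function $\Theta_J$, it asserts the following.
\begin{enumerate}
\item[(A)] $\Theta_J$ is a contractive multi-analytic operator, and
$I-\Theta_J\Theta_J^*=K_JK_J^*$.
\item[(B)] $T$ is unitarily equivalent to an explicit model built from
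$\Theta_J$, and $T$ is pure exactly when $\Theta_J$ is inner.
\item[(C)] Two such tuples are unitarily equivalent if and only if their
constrained characteristic functions coincide.
\end{enumerate}
We prove all three statements (Theorems \ref{constrained}, \ref{model}, and
\ref{invariant}) from the definitions, using only elementary Hilbert space
theory.

The proof of (A) in \cite{Po-domains} starts from a resolvent identity for the
radial approximants of $\Theta$. It passes to the boundary by operator-valued
versions of two earlier theorems, one on bounded free holomorphic functions and
one on strong convergence of radial limits and their adjoints. It then expands a
Cauchy kernel and compares matrix entries. The passage to varieties uses the
$F_n^\infty(\cD_f)$-functional calculus, and (C) is obtained by mapping one model
onto the other. For commuting row contractions, \cite{BES2} uses the resolvent
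identity at points of the ball and again derives (C) from the model. The
construction of the model reappears for polydomains in \cite{Po-poly}. Among
later developments, \cite{BB} studies weighted Fock spaces through formal
reproducing kernels, \cite{BJ} and \cite{GLTZ} treat pure commuting tuples, and
\cite{MS} gives a de Branges--Rovnyak model for unweighted row contractions.

Our proof works with $\Theta^*$ instead of $\Theta$. On a polynomial $y$, the
series for $\Theta^*y$ terminates. It is the output of a lossless linear system
which runs from long words to short ones, and whose final state is $K^*y$.
Conservation of energy reads
$$
\|y\|^2=\|K^*y\|^2+\|\Theta^*y\|^2 .
$$
This settles boundedness and factorization together, with no resolvent identity,
no reproducing kernel, and no limit. The direction matters. The row $Z$ of
weighted right creation operators is not an isometry unless $f$ is linear, but
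the backward system needs only $ZZ^*=I-P_\CC$, which is the recurrence defining
the weights. Abel's theorem then replaces the functional calculus, and (C)
follows from (A) without the model.

Section \ref{shifts} fixes the notation, Section \ref{energy} contains the energy
identity, and Section \ref{models} proves (A), (B), and (C). In Section
\ref{calculus} we recover the functional calculus which enters the definition of
$\cV_{f,J}$; the preceding proofs do not depend on it. The other topics of
\cite{Po-domains}, such as curvature and commutant lifting, are not considered.

The theorem and the objects in it are Popescu's, and the tools also have a
history. The energy balance of a conservative system is classical; for the
unweighted Fock space see \cite{BV} and \cite{BBF}. Lemma \ref{polar} is a
special case of Douglas' lemma \cite{Do}. Reading $T$ off from
$I-\Theta\Theta^*$ is the idea behind the de Branges--Rovnyak model \cite{dBR},
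and condition (iii) of Theorem \ref{invariant} is the weak coincidence of
\cite{BES2}. The computations behind Lemma \ref{properties}(iii) and
\eqref{PP} appear in \cite{Po-domains}, and the use of $rT$ in Section
\ref{calculus} goes back to \cite{Po-poisson}. Our contribution is the backward
argument on the weighted Fock space, and the resulting short route to the whole
theorem.

\section{Weighted shifts and the Hardy algebra}\label{shifts}

In this section we collect the definitions, together with the few facts about
them that will be needed.

Let $\FF_n^+$ be the monoid of words in $g_1,\ldots,g_n$, with empty word $g_0$.
For a word $\alpha=g_{i_1}\cdots g_{i_k}$, write $|\alpha|=k$ and
$T_\alpha=T_{i_1}\cdots T_{i_k}$, with $T_{g_0}=I$. The Fock space $\cF$ has an
orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, and $P_\CC$ is the projection
onto $\CC e_{g_0}$. A \emph{polynomial} in $\cF\otimes\cE$ is a finite sum
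$y=\sum e_\alpha\otimes y_\alpha$.

Fix a positive regular free holomorphic function
$f=\sum_{|\beta|\geq1}a_\beta X_\beta$. Of this hypothesis we use only that
$a_\beta\geq0$ and $a_{g_i}>0$. Put $b_{g_0}:=1$ and, for $|\gamma|\geq 1$,
\begin{equation}\label{b}
b_\gamma:=\sum_{\beta_1\cdots\beta_m=\gamma}a_{\beta_1}\cdots a_{\beta_m},
\end{equation}
summed over all factorizations of $\gamma$ into nonempty words. Then
$b_\gamma>0$, and concatenating factorizations gives
$b_\alpha b_\beta\leq b_{\alpha\beta}$. Splitting off the last or the first factor
gives
\begin{equation}\label{rec}
b_\gamma=\sum_{\alpha\beta=\gamma,\ |\beta|\geq1}b_\alpha a_\beta
=\sum_{\beta\alpha=\gamma,\ |\beta|\geq1}a_\beta b_\alpha,
\qquad|\gamma|\geq1 .
\end{equation}

Set $z_\alpha:=b_\alpha^{-1/2}e_\alpha$. The weighted left and right creation
operators are defined by
$$
W_\beta z_\alpha:=z_{\beta\alpha},\qquad Z_\beta z_\alpha:=z_{\alpha\beta}.
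$$
They are bounded because $b_\alpha b_\beta\leq b_{\alpha\beta}$. We write
$W_i:=W_{g_i}$, and note that $Z_\beta Z_\alpha=Z_{\alpha\beta}$. (In
\cite{Po-domains}, $Z_\beta$ is called $\Lambda_{\tilde\beta}$, where $\tilde\beta$
is the reversed word.) The operator $Z_\beta Z_\beta^*$ multiplies $e_\gamma$ by
$b_\alpha/b_\gamma$ if $\gamma=\alpha\beta$, and by $0$ if $\gamma$ does not end in
$\beta$. Thus the first equality in \eqref{rec} says that
\begin{equation}\label{ZZ}
\sum_{|\beta|\geq1}a_\beta Z_\beta Z_\beta^*=I-P_\CC .
\end{equation}

The \emph{Hardy algebra} $F_n^\infty(\cD_f)$ consists of the operators
$\varphi\in B(\cF)$ for which there are scalars $c_\alpha$ with
$\varphi z_\gamma=\sum_\alpha c_\alpha z_{\alpha\gamma}$ for all $\gamma$. Since
$z_\gamma=Z_\gamma z_{g_0}$, these are exactly the operators which commute with
every $Z_\beta$. Such a $\varphi$ preserves the closed span of
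$\{e_\gamma:|\gamma|>m\}$, so $\varphi^*$ preserves the polynomials of degree at
most $m$. Write $\varphi_k(X):=\sum_{|\alpha|=k}c_\alpha X_\alpha$.

For $T\in\cD_f(\cH)$, let $\Phi(X):=\sum_\beta a_\beta T_\beta XT_\beta^*$. The
operators $\Phi^m(I)$ decrease to a strong limit $Q$. The tuple $T$ is
\emph{pure} if $Q=0$, and \emph{c.n.c.} if no $h\neq0$ satisfies
$\langle\Phi^m(I)h,h\rangle=\|h\|^2$ for all $m$. The latter means that $I-Q$ is
injective.

Put $G_k:=\sum_{|\alpha|=k}b_\alpha T_\alpha T_\alpha^*$. By \eqref{rec},
$G_k=\sum_{1\leq|\beta|\leq k}a_\beta T_\beta G_{k-|\beta|}T_\beta^*$ for $k\geq1$,
so $G_k\leq I$ by induction. The Cauchy--Schwarz inequality now gives
$\|\varphi_k(T)\|^2\leq\sum_{|\alpha|=k}|c_\alpha|^2/b_\alpha\leq\|\varphi\|^2$.
Hence
$$
\varphi(rT):=\sum_{k\geq0}r^k\varphi_k(T),\qquad 0\leq r<1,
$$
converges in norm. We denote by $\varphi(T)$ its strong limit as $r\to1$, whenever
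that limit exists. It always does when $T$ is c.n.c. (Proposition \ref{calc}).

\section{The energy identity}\label{energy}

In this section we construct the Poisson kernel and the characteristic function
of an arbitrary $T\in\cD_f(\cH)$, and relate them to the Hardy algebra.

Let $\Gamma:=\{\beta:a_\beta>0\}$. Let $\cH^{(\Gamma)}$ be the direct sum of copies
of $\cH$ indexed by $\Gamma$, with coordinate maps $\pi_\beta$. The row
$$
C:=[\sqrt{a_\beta}\,T_\beta]_{\beta\in\Gamma}:\cH^{(\Gamma)}\to\cH
$$
is a contraction, since $CC^*=\Phi(I)$. Put $\Delta:=(I-CC^*)^{1/2}$ and
$\Delta_*:=(I-C^*C)^{1/2}$, and let $\cE$ and $\cE_*$ be the closures of their
ranges. From $\Delta^2C=C\Delta_*^2$ we get $\Delta C=C\Delta_*$. Consequently
$C\cE_*\subset\cE$, $C^*\cE\subset\cE_*$, and
\begin{equation}\label{julia}
\|Cu+\Delta y\|^2+\|\Delta_*u-C^*y\|^2=\|u\|^2+\|y\|^2,
\end{equation}
because the cross terms cancel. We keep the symbols $C,\Delta,\Delta_*$ for the
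tensor products of these operators with $I_\cF$; identity \eqref{julia} holds for
those as well. By \eqref{ZZ}, the row
$Z:=[\sqrt{a_\beta}\,Z_\beta\otimes I_\cH]_{\beta\in\Gamma}$ satisfies
\begin{equation}\label{loss}
\|Z^*x\|^2=\|x\|^2-\|x_{g_0}\|^2,\qquad
x=\sum e_\alpha\otimes x_\alpha\in\cF\otimes\cH .
\end{equation}

The \emph{characteristic function} of $T$ is given by the formal series
\begin{equation}\label{theta}
-C+\Delta(I-ZC^*)^{-1}Z\Delta_*=\sum_{\gamma\in\FF_n^+}Z_\gamma\otimes\theta_\gamma,
\qquad\theta_\gamma\in B(\cE_*,\cE).
\end{equation}
Here the inverse stands for the geometric series, which by \eqref{b} equals
$\sum_\alpha b_\alpha Z_\alpha\otimes T_\alpha^*$. Explicitly,
\begin{equation}\label{coeff}
\theta_{g_0}=-C|_{\cE_*},\qquad
\theta_\gamma=\sum_{\beta\alpha=\gamma,\ \beta\in\Gamma}
\sqrt{a_\beta}\,b_\alpha\,\Delta T_\alpha^*\pi_\beta\Delta_*|_{\cE_*}
\quad(|\gamma|\geq1).
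\end{equation}
An operator $\Theta$ has \eqref{theta} as its \emph{Fourier representation} if it
acts as that series on polynomials. Equivalently, $\Theta^*y$ equals the finite
sum $\sum_\gamma(Z_\gamma^*\otimes\theta_\gamma^*)y$ for every polynomial $y$.

\begin{theorem}\label{factor}
Let $T\in\cD_f(\cH)$. The series \eqref{theta} is the Fourier representation of a
contraction $\Theta:\cF\otimes\cE_*\to\cF\otimes\cE$, the Poisson kernel
$$
Kh:=\sum_{\alpha\in\FF_n^+}\sqrt{b_\alpha}\,e_\alpha\otimes\Delta T_\alpha^*h
$$
is a contraction from $\cH$ to $\cF\otimes\cE$, and $KK^*+\Theta\Theta^*=I$.
\end{theorem}

\begin{proof}
Fix a polynomial $y=\sum e_\alpha\otimes y_\alpha\in\cF\otimes\cE$. The operator
$CZ^*=\sum_\beta a_\beta Z_\beta^*\otimes T_\beta$ lowers degrees and annihilates
constants. Therefore
$$
x:=\sum_{m\geq0}(CZ^*)^m\Delta y=\sum_\alpha b_\alpha(Z_\alpha^*\otimes T_\alpha\Delta)y
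$$
is a finite sum. It satisfies the first of the equations
$$
x=C(Z^*x)+\Delta y,\qquad w=\Delta_*(Z^*x)-C^*y,
$$
and we let the second define $w\in\cF\otimes\cE_*$. By \eqref{julia} and
\eqref{loss},
$$
\|x\|^2+\|w\|^2=\|Z^*x\|^2+\|y\|^2=\|x\|^2-\|x_{g_0}\|^2+\|y\|^2,
$$
that is,
\begin{equation}\label{balance}
\|x_{g_0}\|^2+\|w\|^2=\|y\|^2 .
\end{equation}
So $y\mapsto x_{g_0}$ and $y\mapsto w$ extend to contractions on $\cF\otimes\cE$.
Since $P_\CC Z_\alpha^*e_\gamma=\delta_{\alpha\gamma}b_\alpha^{-1/2}e_{g_0}$, and by
the definition of the $\theta_\gamma$, they are given by
$$
x_{g_0}=\sum_\alpha\sqrt{b_\alpha}\,T_\alpha\Delta y_\alpha,\qquad
w=\sum_\gamma(Z_\gamma^*\otimes\theta_\gamma^*)y .
$$
Their adjoints are thus $K$ and $\Theta$, and \eqref{balance} is the required
factorization.
\end{proof}

\begin{lemma}\label{properties}
Let $T\in\cD_f(\cH)$ and $\varphi\in F_n^\infty(\cD_f)$.
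\begin{enumerate}
\item[(i)] $\Theta^*(\varphi^*\otimes I)=(\varphi^*\otimes I)\Theta^*$.
\item[(ii)] $KT_i^*=(W_i^*\otimes I)K$ and, for each polynomial
$y\in\cF\otimes\cE$,
$$
K^*(\varphi\otimes I)y=\sum_{k\geq0}\varphi_k(T)K^*y=\lim_{r\to1}\varphi(rT)K^*y .
$$
\item[(iii)] $K^*K=I-Q$. In particular, $K$ is injective if and only if $T$ is
c.n.c., and isometric if and only if $T$ is pure.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials of degree at most $m$ are preserved by $\varphi^*\otimes I$. On
them $\Theta^*$ agrees with $\sum_{|\gamma|\leq m}Z_\gamma^*\otimes\theta_\gamma^*$,
and $\varphi^*$ commutes with each $Z_\gamma^*$. This gives (i).

Since $K^*(z_\alpha\otimes d)=T_\alpha\Delta d$, we have
$K^*(W_i\otimes I)=T_iK^*$. Applying $K^*$ to the norm convergent series
$(\varphi\otimes I)y=\sum_k(\varphi_k(W)\otimes I)y$ gives the first equality
displayed in (ii). The second is Abel's theorem.

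Finally, regrouping nonnegative terms according to \eqref{b} and using
$\Delta^2=I-\Phi(I)$, we obtain
\[
\|Kh\|^2=\sum_\alpha b_\alpha\|\Delta T_\alpha^*h\|^2
=\sum_{m\geq0}\langle\Phi^m(\Delta^2)h,h\rangle=\|h\|^2-\langle Qh,h\rangle .
\qedhere
\]
\end{proof}

\section{Functional models and unitary invariance on noncommutative varieties}
\label{models}

In this section we prove statements (A), (B), and (C). The case $J=\{0\}$ is that
of the whole domain $\cD_f$.

Let $J$ be a $w^*$-closed two-sided ideal of $F_n^\infty(\cD_f)$. Following
\cite{Po-domains}, we write $T\in\cV_{f,J}(\cH)$ if $T\in\cD_f(\cH)$ and one of
these conditions holds:
\begin{enumerate}
\item[(a)] $T$ is c.n.c. and $\varphi(T)=0$ for all $\varphi\in J$;
\item[(b)] $J$ is generated by a set of polynomials $q(W)$ such that $q(T)=0$.
\end{enumerate}
Put
$$
\cN_J:=\cF\ominus\overline{J\cF}=\bigcap_{\varphi\in J}\ker\varphi^*,\qquad
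B_i:=P_{\cN_J}W_i|_{\cN_J}.
$$
As $W_iJ\subset J$, we have $B_i^*=W_i^*|_{\cN_J}$. The \emph{constrained Poisson
kernel} and the \emph{constrained characteristic function} are the compressions
$$
K_J:=P_{\cN_J\otimes\cE}K,\qquad
\Theta_J:=P_{\cN_J\otimes\cE}\Theta|_{\cN_J\otimes\cE_*}.
$$
They are the operators $K_{f,T,J}$ and $\Theta_{f,T,J}$ of \cite{Po-domains}; the
formal series of $\Theta_J$ is \eqref{theta} with each $Z_\gamma$ compressed to
$\cN_J$. We call $\Theta_J$ \emph{inner} if it is a partial isometry.

\begin{theorem}\label{constrained}
Let $T\in\cV_{f,J}(\cH)$. Then $\Theta_J$ is a contraction,
$\Theta_J(B_i\otimes I)=(B_i\otimes I)\Theta_J$, and
\begin{equation}\label{three}
K_JK_J^*=I-\Theta_J\Theta_J^*,\qquad K_JT_i^*=(B_i^*\otimes I)K_J,\qquad
K_J^*K_J=I-Q .
\end{equation}
\end{theorem}

\begin{proof}
We claim that $K^*(\varphi\otimes I)=0$ for all $\varphi\in J$. In case (a), this
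is Lemma \ref{properties}(ii). In case (b), let $q(W)$ be a generator and let
$\psi\in F_n^\infty(\cD_f)$. If $y$ is a polynomial, then so is
$(q(W)\otimes I)y$, and the same lemma gives
$$
K^*(\psi q(W)\otimes I)y=\lim_{r\to1}\psi(rT)q(T)K^*y=0 .
$$
The claim therefore holds for all products $\psi q(W)\chi$ with
$\psi,\chi\in F_n^\infty(\cD_f)$, and hence for their $w^*$-closed span $J$.

Now $\cN_J\otimes\cE$ is the common kernel of the operators $\varphi^*\otimes I$,
$\varphi\in J$, and likewise for $\cE_*$. By the claim, $K$ maps $\cH$ into
$\cN_J\otimes\cE$. By Lemma \ref{properties}(i), $\Theta^*$ maps $\cN_J\otimes\cE$
into $\cN_J\otimes\cE_*$. Thus $K_Jh=Kh$ for $h\in\cH$, and $K_J^*$ and
$\Theta_J^*$ are restrictions of $K^*$ and $\Theta^*$. All the assertions follow
by restriction from Theorem \ref{factor} and Lemma \ref{properties}.
\end{proof}

The two remaining theorems are applications of one elementary fact.

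\begin{lemma}\label{polar}
Let $A$ and $A'$ be injective bounded operators with values in the same Hilbert
space. If $AA^*=A'A'^*$, then $A=A'U$ for a unitary operator $U$.
\end{lemma}

\begin{proof}
The map $A^*y\mapsto A'^*y$ is isometric, with dense domain and dense range. It
extends to a unitary $U$ with $UA^*=A'^*$, and then $A=A'U$.
\end{proof}

Set $\Delta_\Theta:=(I-\Theta_J^*\Theta_J)^{1/2}$. The model space is
$$
\HH:=\big[(\cN_J\otimes\cE)\oplus\overline{\ran\Delta_\Theta}\,\big]
\ominus\{\Theta_Ju\oplus\Delta_\Theta u:\ u\in\cN_J\otimes\cE_*\}.
$$
Let $P:\HH\to\cN_J\otimes\cE$ be given by $P(y\oplus v):=y$.

\begin{theorem}\label{model}
Let $T\in\cV_{f,J}(\cH)$ be c.n.c. Then $P$ is injective, there are unique
operators $\TT_1,\ldots,\TT_n\in B(\HH)$ satisfying
\begin{equation}\label{modeleq}
P\,\TT_i^*=(B_i^*\otimes I)P,\qquad i=1,\ldots,n,
\end{equation}
and $T$ is unitarily equivalent to $\TT:=(\TT_1,\ldots,\TT_n)$. In particular,
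$\TT\in\cV_{f,J}(\HH)$.

The tuple $T$ is pure if and only if $\Theta_J$ is inner. In that case
$$
\HH=(\cN_J\otimes\cE)\ominus\Theta_J(\cN_J\otimes\cE_*)\quad\text{and}\quad
\TT_i=P_\HH(B_i\otimes I)|_\HH .
$$
\end{theorem}

\begin{proof}
The map $Vu:=\Theta_Ju\oplus\Delta_\Theta u$ is an isometry, and $\HH=\ker V^*$.
If $0\oplus v\in\HH$, then $\Delta_\Theta v=0$ and
$v\in\overline{\ran\Delta_\Theta}$, so $v=0$. Hence $P$ is injective, and
\eqref{modeleq} has at most one solution. Also,
$P^*y=(I-VV^*)(y\oplus0)=(y\oplus0)-V\Theta_J^*y$, whence
\begin{equation}\label{PP}
PP^*=I-\Theta_J\Theta_J^*=K_JK_J^* .
\end{equation}
Since $T$ is c.n.c., $K_J$ is injective by \eqref{three}. Lemma \ref{polar}
provides a unitary $U:\cH\to\HH$ with $K_J=PU$. By \eqref{three}, the operators
$\TT_i:=UT_iU^*$ solve \eqref{modeleq}.

By \eqref{three} again, $T$ is pure if and only if $K_J$ is an isometry. As $K_J$
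is injective, this happens if and only if $K_JK_J^*=I-\Theta_J\Theta_J^*$ is a
projection, that is, if and only if $\Theta_J$ is inner. In that case $P=K_JU^*$
is isometric, so the vectors of $\HH$ have second component $0$. Thus $\HH$ is
identified with $\ran K_J=\ran(I-\Theta_J\Theta_J^*)$, and \eqref{modeleq} becomes
$\TT_i^*=(B_i^*\otimes I)|_\HH$.
\end{proof}

In the next statement, primes mark the objects attached to $T'$.

\begin{theorem}\label{invariant}
For c.n.c. tuples $T\in\cV_{f,J}(\cH)$ and $T'\in\cV_{f,J}(\cH')$, the following
are equivalent:
\begin{enumerate}
\item[(i)] $T$ and $T'$ are unitarily equivalent;
\item[(ii)] $\Theta_J$ and $\Theta_J'$ coincide, that is,
$(I\otimes\tau)\Theta_J=\Theta_J'(I\otimes\tau_*)$ for some unitaries
$\tau:\cE\to\cE'$ and $\tau_*:\cE_*\to\cE_*'$;
\item[(iii)] $(I\otimes\tau)\Theta_J\Theta_J^*(I\otimes\tau)^*=\Theta_J'\Theta_J'^*$
for some unitary $\tau:\cE\to\cE'$.
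\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $T_i'=UT_iU^*$ with $U$ unitary. Then $U$ and its direct sum
$U^{(\Gamma)}$ carry $C,\Delta,\Delta_*$ to $C',\Delta',\Delta_*'$. They restrict
to unitaries $\tau:\cE\to\cE'$ and $\tau_*:\cE_*\to\cE_*'$, and
$\tau\theta_\gamma=\theta_\gamma'\tau_*$ by \eqref{coeff}. Hence
$(I\otimes\tau)\Theta=\Theta'(I\otimes\tau_*)$, and compression gives (ii).
Clearly (ii) implies (iii).

Assume (iii), and put $A:=(I\otimes\tau)K_J$. By \eqref{three}, $A$ and $K_J'$ are
injective and $AA^*=K_J'K_J'^*$. Lemma \ref{polar} gives a unitary
$U:\cH\to\cH'$ with $A=K_J'U$. Then
$$
K_J'UT_i^*=AT_i^*=(B_i^*\otimes I)A=(B_i^*\otimes I)K_J'U=K_J'T_i'^*U .
$$
Cancelling $K_J'$ yields $UT_i^*=T_i'^*U$, which is (i).
\end{proof}

\section{Functional calculus for c.n.c. tuples}\label{calculus}

So far, $\varphi(T)$ has occurred only in the hypothesis $\varphi(T)=0$. In this
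section we verify that it exists for every $\varphi$ when $T$ is c.n.c., so that
condition (a) contains no hidden assumption.

\begin{proposition}\label{calc}
Let $T\in\cD_f(\cH)$. Then $\|[p_{ij}(T)]\|\leq\|[p_{ij}(W)]\|$ for every matrix of
noncommutative polynomials. If $T$ is c.n.c., then $\varphi(T)$ exists for all
$\varphi\in F_n^\infty(\cD_f)$, it satisfies
$\varphi(T)K^*=K^*(\varphi\otimes I)$, and $\varphi\mapsto\varphi(T)$ is a unital
completely contractive homomorphism.
\end{proposition}

\begin{proof}
For $0<r<1$, the map $\Phi_r$ attached to $rT$ satisfies $\Phi_r(I)\leq r^2I$. So
$rT$ is a pure element of $\cD_f(\cH)$, and its Poisson kernel $K_r$ is an
isometry. Lemma \ref{properties}(ii), applied to $rT$, gives
$K_r^*(\varphi\otimes I)=\varphi(rT)K_r^*$, and therefore
$$
\varphi(rT)=K_r^*(\varphi\otimes I)K_r .
$$
Thus $\varphi\mapsto\varphi(rT)$ is completely contractive. Letting $r\to1$ proves
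the inequality for polynomials.

If $T$ is c.n.c., the vectors $K^*y$, with $y$ a polynomial, are dense in $\cH$.
On these vectors the bounded family $\varphi(rT)$ converges to
$K^*(\varphi\otimes I)y$, by Lemma \ref{properties}(ii). Hence the strong limit
$\varphi(T)$ exists and $\varphi(T)K^*=K^*(\varphi\otimes I)$. Complete
contractivity passes to strong limits. Multiplicativity follows from the last
identity, because $K^*$ has dense range.
\end{proof}

\end{document}
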